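\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bM}{\mathbb M}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
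\DeclareMathOperator{\WZ}{WZ}

\title{A Peter--Weyl theorem for gauge groups\\ and its critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\to X$ be a principal bundle over a closed manifold, with non-trivial compact
$1$-connected structure group. We prove that every strongly continuous unitary
representation of the gauge group $\Gau(P)$ is weakly contained in the norm continuous
ones if and only if $\dim X\le2$. For loop groups and gauge groups of surfaces, every
continuous positive definite function is a limit, uniformly on compact sets, of positive
definite functions which depend on finitely many points of $X$. More generally, any two
projective representations with the same cocycle can be obtained from each other by
tensoring with evaluation representations and passing to a limit. In every dimension
$\ge3$ we construct irreducible linear representations which are not limits of norm
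continuous ones. The obstruction is an inequality, uniform over all tensor products of
evaluation representations, which bounds the action of a large gauge transformation in
terms of small ones.\\

\noindent{\em Keywords:} gauge group, loop group, evaluation representation,
weak containment, Wess--Zumino term
\end{abstract}

\section*{Introduction}

A \emph{state} of a unitary representation $\pi$ of a topological group $G$ is a function
$g\mapsto\la\pi(g)v,v\ra$ with $\|v\|=1$. We call $\pi$ a \emph{limit} of a class
$\mathcal S$ of representations if it is weakly contained in $\mathcal S$. This means that
each state of $\pi$ can be approximated, uniformly on compact sets, by convex combinations
of states of members of $\mathcal S$. By the Peter--Weyl Theorem, every unitary
representation of a compact group is a limit of finite-dimensional ones. In this form the
statement makes sense for any topological group. When it holds, the finite-dimensional
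representations determine the universal $C^*$-norm on the group algebra.

Let $P\to X$ be a principal $K$-bundle, where $X$ is a closed connected manifold and
$K\ne\{1\}$ is a compact $1$-connected Lie group. The simplest representations of the
gauge group $\Gau(P)$ are obtained by evaluating at a finite set $\Lambda\subset X$ and
applying a finite-dimensional unitary representation of $K^\Lambda$. We call them
\emph{lattice representations}. They are the finite sums of finite tensor products of
evaluation representations. Janssens and Neeb \cite{JN15} showed that every irreducible
\emph{bounded}, i.e., norm continuous, representation of the identity component
$\Gau(P)_0$ is of this kind. The group has many other representations, such as those which
factor through jets, and the energy representations \cite{A-T93}. Describing all
projective unitary representations is the goal of the theory of non-commutative
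distributions \cite{A-T93}, and it is recorded as an open problem in \cite{JN15,JN21}.

Here we assume nothing beyond strong continuity, and ask whether every representation can
be reached from the bounded ones. The answer depends only on the dimension
(Theorem~\ref{thm:main}):
\begin{quote}\itshape
If $\dim X\le2$, then every unitary representation of $\Gau(P)$ is a limit of lattice
representations. If $\dim X\ge3$, then $\Gau(P)$ has irreducible unitary representations
which are not limits of bounded representations.
\end{quote}

The first half has a projective version. If $\dim X\le2$ and $\pi,\rho$ are non-zero
representations of a central extension of $\Gau(P)$ in which the kernel acts by the same
character, then $\pi$ is a limit of tensor products of $\rho$ with lattice representations
(Theorem~\ref{thm:approx}). So, up to lattice factors and limits, the cocycle is a complete
invariant of a projective unitary representation.

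The second half shows that there is a further obstruction from dimension three on. It is
the angle $\theta$ in the factor $e^{i\theta\deg g}$ by which a compactly supported map
$g\colon\R^3\to\SU_2(\C)$ may act. We prove that a vector in a lattice representation
which is almost fixed by a suitable compact set of maps of degree zero is almost fixed by
a map of degree $\pm1$. The compact set and the constants do not depend on the lattice
(Theorem~\ref{thm:gap}). In physical terms, a $\theta$-vacuum is not a continuum limit of
spin systems with an on-site action of the gauge group, although its cocycle is trivial.

The paper has four sections. In Section~\ref{sec:1} we construct, for $\dim X\le2$, an
almost gauge invariant random connection, and a covariant way of turning a connection into
a rapidly oscillating random frame. In Section~\ref{sec:2} we encode such frames by data on
a sequence of finer and finer lattices. This gives almost invariant probability densities
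on $K^\Lambda$, together with almost equivariant maps back to $\Gau(P)$, and the
approximation theorem follows. Section~\ref{sec:3} proves the inequality for large gauge
transformations by an induction on scales. It rests on the fact that oscillation at
frequency $R$ multiplies the squared displacement of a vector by roughly $R^2$, whereas
there are roughly $R^3$ cells among which to share it. In Section~\ref{sec:4} we use the
Wess--Zumino term to construct representations which violate this inequality.

We turn to related work. Beyond the bounded case, the main classification theorems concern
representations of positive energy \cite{PS86,JN21}, and the central extensions are
described in \cite{JW13}. For locally compact groups, approximation by finite-dimensional
representations holds for amenable maximally almost periodic groups \cite{SW01} and for
free groups \cite{Ch80}, and it fails for $\mathrm{SL}_3(\Z)$ \cite{Be99}. The last step in
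the proof of Theorem~\ref{thm:approx} is a variant of Fell's absorption argument, familiar
from the amenable case. Gauge groups have no Haar measure, so the required almost invariant
measures have to be constructed. Their closest predecessors are the asymptotically
invariant measures on loop groups of M.-P.~and P.~Malliavin \cite{MM92} and of Pestov
\cite{Pe20}, which concern the $C^0$- and $H^1$-topologies in dimension one. Our
Proposition~\ref{prop:conn} combines Pestov's use of widely spread measures on $1$-forms
with a form of Voiculescu's quasicentral approximate units for the Hilbert--Schmidt norm
\cite{Vo79}. Lemma~\ref{lem:words} is in the spirit of the Solovay--Kitaev theorem, of
which Rossi \cite{Ro25} has given a version for $\SU_2(\C)$-valued functions. The states in
Section~\ref{sec:4} come from the Polyakov--Wiegmann identity \cite{PW84}, as in the
quantization of connections on a surface \cite{RSW89}. Obstructions to on-site realizations
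of symmetries are studied from a different point of view in physics; see \cite{TLE25}.

\tableofcontents

\subsection*{Notation and terminology}

Throughout, $X$ and $K$ are as above, $d=\dim X\ge1$, and $\fk$ is the Lie algebra of $K$.
Gauge groups carry the $C^\infty$-topology, in which they are locally exponential
Fr\'echet--Lie groups. Unitary representations are strongly continuous. We write $B(x,h)$
for closed balls, and $C$ for constants that may change from line to line.

The \emph{Hellinger distance} of two probability densities is defined by
$d_H(p,p')^2=1-\int\sqrt{pp'}$. It satisfies $\|p-p'\|_1\le3d_H(p,p')$. We need the
following \emph{chain rule}. Let $p,p'$ be joint densities of a finite sequence of random
variables. Suppose that the conditional densities of the $i$-th variable satisfy
$d_H^2\le\alpha_i$ whenever the values of the earlier variables have positive density for
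both laws. Then $d_H(p,p')^2\le\sum_i\alpha_i$. This follows by integrating out one
variable at a time, starting with the last.

\section{Gauge covariant random frames}\label{sec:1}

In this section and the next, $d\le2$. Then $P$ is trivial, and we identify $\Gau(P)$ with
$G:=C^\infty(X,K)$. We call the elements of $G$ \emph{frames} when $G$ acts on them by left
multiplication. We embed $X$ in a Euclidean space and give it the induced metric. We also
realize $K$ by unitary matrices in a matrix algebra $\bM$, with Hilbert--Schmidt norm
$|\cdot|$. The group $G$ acts on the Fr\'echet space $\cA:=\Omega^1(X,\fk)$ of connections
by $g\cdot a=\Ad(g)a-dg\,g^{-1}$.

\subsection{Almost invariant measures on connections}

\begin{prop}\label{prop:conn}
For every compact $Q\subset G$ and $\eta>0$, there is a compactly supported probability
measure $\nu$ on $\cA$ such that
\[ \Big|\int\big(F(g\cdot a)-F(a)\big)\,d\nu(a)\Big|\le\eta \]
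for all $g\in Q$ and all $F\colon\cA\to[-1,1]$ which are $1$-Lipschitz for the $L^2$-norm.
\end{prop}

\begin{proof}
For $r>0$ put $\kappa(x,y)=(r^2+|x-y|^2)^{-1}$, $Z(x)=\int_X\kappa(x,y)\,dy$ and
$t(x,y)=\kappa(x,y)/Z(x)$. Since $d\le2$, we have $\min Z\to\infty$ as $r\to0$. From
$|x-y|^2\kappa\le1$ we see that
\[ \sup_x\int|x-y|^2\,t(x,y)\,dy \qquad\text{and}\qquad \iint|x-y|^2\,t(x,y)^2\,dx\,dy \]
are both at most $\mathrm{vol}(X)/\min Z$. Regard $1$-forms as functions with values in the
ambient space tensored with $\fk$, and let $(Ta)(x)$ be the tangential part of
$\int t(x,y)a(y)\,dy$. The functions $g$ and $b_g:=-dg\,g^{-1}$, $g\in Q$, are uniformly
Lipschitz. Hence $\|Tb_g-b_g\|_2$ and the Hilbert--Schmidt norm $\|[\Ad(g),T]\|_{HS}$ tend
to zero as $r\to0$, uniformly on $Q$.

Let $W$ be the white noise of the $L^2$-completion of $\cA$, and let $s>0$. As $T$ has a
smooth kernel, $sTW$ is a random element of $\cA$, and
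\[ g\cdot(sTW)=sT\big(\Ad(g)W+s^{-1}b_g\big)+s[\Ad(g),T]W+(b_g-Tb_g). \]
Now $\Ad(g)W$ is again white noise. By the Cameron--Martin formula, the shift by
$s^{-1}b_g$ changes its law by at most $s^{-1}\|b_g\|_2$ in total variation norm. Therefore
\[ |\bE F(g\cdot sTW)-\bE F(sTW)|\le s^{-1}\|b_g\|_2+s\|[\Ad(g),T]\|_{HS}+\|b_g-Tb_g\|_2 . \]
This is at most $\eta/2$ if we choose first $s$ large and then $r$ small. We obtain $\nu$
by conditioning the law of $sTW$ on a compact set of almost full measure.
\end{proof}

\subsection{From connections to frames}

Fix an integer $q\ge3$. Until the end of Subsection~\ref{sub:dens}, constants denoted by
$C$, $C_0$, $C_1$ depend only on $X$, $K$ and $q$. For a smooth function $f$ on $X$ and
$0<h\le1$, we put
\[ |f|_h(x):=\max_{0\le j\le q}h^j|\nabla^jf(x)| . \]
Inequalities between such functions are meant pointwise. The rules of differentiation give
\begin{equation}\label{eq:calc}
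|ff'|_h\le C|f|_h|f'|_h \qquad\text{and}\qquad |\Phi\circ f-\Phi\circ f'|_h\le C|f-f'|_h ,
\end{equation}
where $\Phi$ is a fixed smooth map and, in the second estimate, $|f|_h$ and $|f'|_h$ obey a
fixed bound.

Choose $\tau>0$ such that the $2\tau$-neighborhood of $K$ in $\bM$ is tubular. Its nearest
point projection $\pr$ onto $K$ commutes with left multiplication by $K$. Let
$D_s\subset\R^d$ be the closed ball of radius $s$.

\begin{lem}\label{lem:ext}
Let $0<\tau'<\tau''\le\tau$ and let $\cK\subset C(D_3,\bM)$ be compact. There are finitely
many smooth $\psi_j\colon D_3\to\bM$ supported in $D_2$, and Lipschitz functions
$\chi_j\colon\cK\to[0,1]$ with $\sum_j\chi_j^2=1$, having the following property. If
$\chi_j(\phi)\ne0$, then $\dist(\phi(x)+\psi_j(x),K)<\tau''$ for all $x\in D_1$, and also
for all $x$ with $\dist(\phi(x),K)\le\tau'$.
\end{lem}

\begin{proof}
The open $\tau''$-neighborhood $O$ of $K$ is $1$-connected. Given $\phi_0\in\cK$, let $Y$
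be the set where $\dist(\phi_0,K)\le(\tau'+\tau'')/2$. For a fine triangulation of $D_3$,
the simplices meeting $Y$ are mapped into $O$ by $\phi_0$. Since $d\le2$, this map extends
over the remaining simplices to a continuous $\phi_1\colon D_3\to O$. Multiply
$\phi_1-\phi_0$ by a cutoff which equals $1$ on $D_1$ and is supported in the interior of
$D_2$, and approximate the result by a smooth $\psi$ supported in $D_2$. Then $\phi_0+\psi$
maps the compact set $D_1\cup Y$ into $O$. So $\psi$ has the required property for all
$\phi$ in a neighborhood of $\phi_0$. Cover $\cK$ by finitely many such neighborhoods, and
choose the $\chi_j$ subordinate to this cover.
\end{proof}

\begin{prop}\label{prop:frames}
There is a constant $C_0$ with the following property. Let $\cC\subset\cA$ be compact, let
$\eta>0$, and let $\eps>0$ be sufficiently small, depending on $\cC$ and $\eta$. Then there
are a compact $G$-space $\Omega$ with an invariant measure and, for $a\in\cC$, probability
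densities $p_a$ on $\Omega$ and maps $u_a\colon\{p_a>0\}\to G$, jointly continuous in
$(a,\omega)$, such that:
\begin{itemize}
\item[\rm(i)] $|u_a(\omega)|_\eps\le C_0$.
\item[\rm(ii)] If $a,\,g\cdot a\in\cC$, then $p_{g\cdot a}(g\omega)=p_a(\omega)$ and
$u_{g\cdot a}(g\omega)=g\,u_a(\omega)$.
\item[\rm(iii)] Let $a,a'\in\cC$ and $\beta(x):=|a(x)-a'(x)|+\eta$. Then
$d_H(p_a,p_{a'})\le C_0\|\beta\|_2$, and
$|u_{a'}(\omega)^{-1}u_a(\omega)-1|_\eps\le C_0\eps\beta$ whenever
$p_a(\omega)p_{a'}(\omega)>0$.
\end{itemize}
\end{prop}

\begin{proof}
As $\cC$ is compact, for small $\eps$ we have
\begin{equation}\label{eq:slow}
\beta(x)\le2\beta(y)\quad\text{whenever}\quad\dist(x,y)\le10\eps .
\end{equation}
Let $\Sigma\subset X$ be a maximal $\eps$-separated set. Divide it into classes
$\Sigma_1,\dots,\Sigma_I$ such that distinct points of one class are more than $6\eps$
apart; $I$ can be taken independent of $\eps$. Fix $0<\tau_0<\dots<\tau_I=\tau$. For
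$y\in\Sigma$, identify $T_yX$ isometrically with $\R^d$ and define $c_y\colon D_3\to X$ by
$c_y(x)=\exp_y(\eps x)$.

Let $s_y^a(x)\in K$ be the parallel transport for $d+a$ along the short geodesic from $y$
to $x$. Then $s_y^{g\cdot a}=g\,s_y^a\,g(y)^{-1}$. Moreover $s^a_y(y)=1$,
$ds_y^a(y)=-a(y)$, and all derivatives of $s_y^a$ are bounded near $y$, uniformly in $y$
and $a\in\cC$. For small $\eps$, Taylor's formula therefore gives
\begin{equation}\label{eq:transport}
|s_y^a-1|_\eps\le1\quad\text{and}\quad|s_y^a-s_y^{a'}|_\eps\le3\eps\beta(y)
\quad\text{on } B(y,3\eps).
\end{equation}

By induction on $i$, we choose finite families $(\psi_{i,j},\chi_{i,j})_j$ which do not
depend on $\cC$, $\eta$ or $\eps$. Suppose this has been done for all indices below $i$.
For elements $k_y\in K$ and indices $j_y$, put
\[ \phi_{i-1}:=\sum_{l<i}\sum_{y\in\Sigma_l}s_y^a\,k_y\,(\psi_{l,j_y}\circ c_y^{-1}),
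\qquad \phi^y:=\big((s_y^ak_y)^{-1}\phi_{i-1}\big)\circ c_y\quad(y\in\Sigma_i). \]
By \eqref{eq:transport} we have $|\phi_{i-1}|_\eps\le C$. So, by the Arzel\`a--Ascoli
Theorem, all the $\phi^y$ lie in a compact set $\cK_i\subset C(D_3,\bM)$ which depends only
on the families already chosen. Lemma~\ref{lem:ext}, applied to $\cK_i$, $\tau_{i-1}$ and
$\tau_i$, provides the $i$-th family.

Let $\Omega$ be the set of all $\omega=(k_y,j_y)_{y\in\Sigma}$, with the product of Haar
and counting measures. We let $G$ act by $k_y\mapsto g(y)k_y$, and put
\[ p_a(\omega):=\prod_{i=1}^I\prod_{y\in\Sigma_i}\chi_{i,j_y}(\phi^y)^2 . \]
Thus the $k_y$ are independent and uniformly distributed, and the $j_y$ are drawn
afterwards, one class at a time. If $p_a(\omega)>0$, then by induction $\phi_i$ is
$\tau_i$-close to $K$ on the balls $B(y,\eps)$ with $y\in\Sigma_1\cup\dots\cup\Sigma_i$.
For $i=I$ these balls cover $X$, and we define $u_a(\omega):=\pr\circ\phi_I$.

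Now (i) follows from \eqref{eq:calc}. Replacing $(a,\omega)$ by $(g\cdot a,g\omega)$
multiplies $s_y^ak_y$ and $\phi_i$ on the left by $g$, and leaves $\phi^y$ unchanged. This
proves (ii). For fixed $\omega$, \eqref{eq:slow} and \eqref{eq:transport} show that the
functions $\phi_i$ for $a$ and for $a'$ differ by at most $C\eps\beta$ in $|\cdot|_\eps$.
With \eqref{eq:calc}, this gives the second part of (iii). It also shows that the two
functions $\phi^y$ differ by at most $C\eps\beta(y)$. Since the $\chi_{i,j}$ are Lipschitz,
the chain rule for $d_H$ yields
\[ d_H(p_a,p_{a'})^2\le C\sum_{y\in\Sigma}\eps^2\beta(y)^2
\le C\eps^{2-d}\|\beta\|_2^2\le C\|\beta\|_2^2 . \qedhere \]
\end{proof}

\section{Approximation in dimensions one and two}\label{sec:2}

A frame cannot be recovered from its values at finitely many points. We now modify the
frames of Proposition~\ref{prop:frames} in such a way that lattice data determine them to
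very high precision.

\subsection{Interpolation of lattice data}

\begin{lem}\label{lem:interp}
For all small $h>0$ there are a finite family of points $(x_\lambda)_{\lambda\in\Lambda_h}$,
with at most $C$ members in each ball of radius $h$, and smooth real functions
$\theta_\lambda$ supported in $B(x_\lambda,h)$, such that $\sum_\lambda\theta_\lambda=1$,
$|\theta_\lambda|_h\le C$, and
\[ \Big|\zeta-\sum_\lambda\theta_\lambda\,\zeta(x_\lambda)\Big|_h(x)
\le C(h/h')^q\sup_{B(x,h)}|\zeta|_{h'} \]
for $h\le h'\le1$ and all functions $\zeta$ which are smooth near $B(x,h)$.
\end{lem}

\begin{proof}
On $\R^d$, glue the Lagrange interpolation polynomials for the nodes
$n+\{0,\dots,q-1\}^d$, $n\in\Z^d$, by a partition of unity consisting of the integer
translates of a test function. The resulting operator has finite range and reproduces
polynomials of degree $<q$. Rescale it so that its mesh is a small fixed multiple of $h$,
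use it in finitely many charts of $X$, and glue the results by a fixed partition of unity.
Subtracting the Taylor polynomial of $\zeta$ at $x$ in each chart, we see that the left
hand side is at most $Ch^q\max_{j\le q}\sup_{B(x,h)}|\nabla^j\zeta|$. This implies the claim.
\end{proof}

\begin{defn}
Let $\delta>0$ be small. We call $z\in K^{\Lambda_h}$ \emph{compatible} with $u\in G$ if
$z_\lambda=u(x_\lambda)\exp\xi_\lambda$ with $\xi_\lambda\in\fk$ and $|\xi_\lambda|<\delta$
for all $\lambda$. In that case we put
\[ u*z:=u\exp(I\xi),\qquad\text{where}\quad I\xi:=\sum_\lambda\theta_\lambda\xi_\lambda . \]
The group $G$ acts by $(gz)_\lambda=g(x_\lambda)z_\lambda$, and we have $(gu)*(gz)=g(u*z)$.
\end{defn}

\begin{lem}\label{lem:contract}
There are $C_1,\delta_0>0$ such that the following holds for $\delta\le\delta_0$ and
$h\le h'\le1$. Let $z\in K^{\Lambda_h}$ be compatible with $u$ and $u'$. Then
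$|u*z|_h\le C_1|u|_{h'}$. If $\alpha:=\sup_{B(x,h)}|u'^{-1}u-1|_{h'}\le\delta_0$, then
\[ |(u'*z)^{-1}(u*z)-1|_h(x)\le C_1\big(\delta+(h/h')^q\big)\alpha . \]
\end{lem}

\begin{proof}
The first assertion follows from $|I\xi|_h\le C\delta$. For the second, write
$u'^{-1}u=e^\zeta$ with $|\zeta|_{h'}\le C\alpha$ on $B(x,h)$. The smooth function
$\Theta(v,w):=\log(e^ve^w)-v-w$ vanishes if $v=0$ or $w=0$. It is therefore a bilinear
expression in $v$ and $w$ with smooth coefficients. From
$e^{\xi'_\lambda}=e^{\zeta(x_\lambda)}e^{\xi_\lambda}$ we obtain
\[ \log(e^\zeta e^{I\xi})-I\xi'=\Big(\zeta-\sum_\lambda\theta_\lambda\zeta(x_\lambda)\Big)
+\Theta(\zeta,I\xi)-\sum_\lambda\theta_\lambda\,\Theta(\zeta(x_\lambda),\xi_\lambda). \]
In $|\cdot|_h(x)$, the first term is at most $C(h/h')^q\alpha$, and the other two are at
most $C\delta\alpha$. As $(u'*z)^{-1}(u*z)=e^{-I\xi'}e^\zeta e^{I\xi}$, the claim follows
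from \eqref{eq:calc}.
\end{proof}

\subsection{Almost invariant densities on a lattice}\label{sub:dens}

\begin{thm}\label{thm:folner}
Let $m\in\N$, let $Q\subset G$ be compact, and let $\eta>0$. There are a finite family
$(x_\lambda)_{\lambda\in\Lambda}$ in $X$, a probability density $p$ on $K^\Lambda$, a Borel
map $u\colon\{p>0\}\to G$ and a number $M\ge1/\eta$, such that for all $g\in Q$:
\begin{itemize}
\item[\rm(i)] $\int|p(gz)-p(z)|\,dz\le\eta$.
\item[\rm(ii)] If $p(z)p(gz)>0$, then $\|u(z)\|_{C^m}\le M$ and
$\|u(gz)^{-1}g\,u(z)-1\|_{C^m}\le M^{-6}$.
\end{itemize}
\end{thm}

\begin{proof}
Put $q=7m+8$. Let $R\ge\max(2,2C_1)$ be a large constant, depending only on $X,K,q$, and
put $\delta=R^{-q}$. Fix a smooth $f\ge0$ on $K$ with $\int f^2=1$ and
$\{f>0\}=\{e^\xi:|\xi|<\delta\}$. The remaining data are a number $\eta_1>0$, a compact set
$\cC\subset\cA$, a small $\eps>0$ and a large $n\in\N$. They are chosen in this order, and
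the first two are specified in Step~4. We apply Proposition~\ref{prop:frames} to $\cC$,
$\eta_1$ and $\eps$. Put $h_i=\delta\eps R^{-i}$, and let $\Lambda$ be the disjoint union
of $\Lambda_{h_1},\dots,\Lambda_{h_n}$.

\emph{Step 1: Sampling.} Given $a\in\cC$, draw $\omega$ with density $p_a$ and put
$u_0=u_a(\omega)$. For $i=1,\dots,n$, draw $z_i\in K^{\Lambda_{h_i}}$ with density
$\prod_\lambda f(u_{i-1}(x_\lambda)^{-1}z_{i,\lambda})^2$, and put $u_i=u_{i-1}*z_i$. Let
$\bar p_a$ be the density of $z=(z_1,\dots,z_n)\in K^\Lambda$. All steps are covariant, so
$\bar p_{g\cdot a}(gz)=\bar p_a(z)$ if $a,g\cdot a\in\cC$.

Lemma~\ref{lem:contract} gives $|u_i|_{h_i}\le C_0R^i$. Suppose that $(u_i)$ and $(u_i')$
are obtained from two initial frames with the same $z$, and that
$\alpha:=\sup_{B(x,h_0)}|u_0'^{-1}u_0-1|_{h_0}\le\delta_0$. Since $2h_i\le h_{i-1}$, the
same lemma shows by induction that
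\begin{equation}\label{eq:decay}
|u_i'^{-1}u_i-1|_{h_i}\le R^{(1-q)i}\alpha\quad\text{on }B(x,h_i).
\end{equation}

\emph{Step 2: Reconstruction.} Suppose that $z$ has positive conditional density given some
$(a,\omega)$ with $p_a(\omega)>0$. Choose such a pair, and let $u(z)$ be the resulting
frame $u_n$. The same pair works in a neighborhood of $z$, and there $u_n$ depends
continuously on $z$. Using a countable cover, we can therefore make $u$ Borel.

Suppose that $u(z)$ and $u(gz)$ are defined, with initial frames $u_0$ and $u_0'$, where
$g\in Q$. Then $y:=u_0'^{-1}gu_0$ satisfies $|y|_\eps\le C$ if $\eps$ is small. Both $gu_0$
and $u_0'$ are compatible with $gz_1$, so $|y-1|\le C\delta$ at the points of
$\Lambda_{h_1}$. These points are $\delta\eps$-dense, and $h_0=\delta\eps$. Hence
$|y-1|_{h_0}\le C\delta\le\delta_0$, provided that $R$ was chosen large enough. We may thus
apply \eqref{eq:decay} to the initial frames $gu_0$ and $u_0'$ with the data $gz$, and obtain
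\[ \|u(z)\|_{C^m}\le C_0h_0^{-m}R^{(m+1)n}=:M,\qquad
\|u(gz)^{-1}g\,u(z)-1\|_{C^m}\le\delta_0h_0^{-m}R^{-(6m+7)n}. \]
For large $n$, this gives (ii) and $M\ge1/\eta$.

\emph{Step 3: Dependence on the connection.} Let $a,a'\in\cC$ and $\beta=|a-a'|+\eta_1$.
Consider values $\omega,z_1,\dots,z_{i-1}$ which have positive density for both
connections. For small $\eps$ we have $C_0\eps\beta\le\delta_0$. So
Proposition~\ref{prop:frames}(iii), \eqref{eq:slow} and \eqref{eq:decay} give
\[ |u_{i-1}'^{-1}u_{i-1}-1|(x_\lambda)\le2C_0\,\eps R^{(1-q)(i-1)}\beta(x_\lambda). \]
Since $f$ is smooth, the two conditional densities of $z_i$ satisfy
\[ d_H^2\le C\eps^2R^{2(1-q)i}\sum_{\lambda\in\Lambda_{h_i}}\beta(x_\lambda)^2
\le C\eps^2R^{2(1-q)i}h_i^{-2}\|\beta\|_2^2\le CR^{(4-2q)i}\|\beta\|_2^2 . \]
This is summable in $i$. We apply the chain rule to $(\omega,z_1,\dots,z_n)$ and pass to
the marginals. The result is
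\begin{equation}\label{eq:lip}
\|\bar p_a-\bar p_{a'}\|_1\le L\,(\|a-a'\|_2+\eta_1),
\end{equation}
where $L\ge1$ depends only on $X$, $K$ and $q$.

\emph{Step 4: Averaging.} Put $\eta_1=\eta/3L$. Let $\nu$ be the measure from
Proposition~\ref{prop:conn} for $Q$ and $\eta_1$, let
$\cC=\supp\nu\cup Q\cdot\supp\nu$, and put $p=\int\bar p_a\,d\nu(a)$. For a Borel function
$\psi\colon K^\Lambda\to[-1,1]$, define
\[ F_0(a):=L^{-1}\!\int\psi\,\bar p_a\quad(a\in\cC),\qquad
F(a):=\min\Big(1,\inf_{a'\in\cC}\big(F_0(a')+\|a-a'\|_2\big)\Big)\quad(a\in\cA). \]
Then $F$ is $1$-Lipschitz with values in $[-1,1]$, and $|F-F_0|\le\eta_1$ on $\cC$ by
\eqref{eq:lip}. Hence, for $g\in Q$,
\[ \Big|\int\psi(z)\big(p(g^{-1}z)-p(z)\big)dz\Big|
=L\,\Big|\int\big(F_0(g\cdot a)-F_0(a)\big)d\nu(a)\Big|\le3L\eta_1=\eta . \]
This proves (i).
\end{proof}

\subsection{Linear and projective representations}

Let $\widehat G$ be a topological group with a central subgroup $Z$ such that
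$\widehat G/Z=G$ as topological groups. Every continuous projective unitary representation
of $G$ lifts to a linear representation of such a group.

\begin{lem}\label{lem:lift}
For every identity neighborhood $U\subset\widehat G$ there is an $m\in\N$ such that the
following holds for all large $M$. Every $n\in G$ with $\|n-1\|_{C^m}\le M^{-6}$ has a lift
$\hat n\in U$ such that $\hat u\hat n\hat u^{-1}\in U$ for all lifts $\hat u$ of elements
$u$ with $\|u\|_{C^m}\le M$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_l$ be a basis of $\fk$, and write $(g,h)=ghg^{-1}h^{-1}$. The map
$(t,y)\mapsto t^{-1}\log\prod_i(e^{tx_i},e^{y_i})$ is smooth near $0\in\R\times\fk^l$ and
vanishes for $y=0$. Its $y$-derivative at the origin is $y\mapsto\sum_i[x_i,y_i]$, which is
onto because $\fk$ is semisimple. The Implicit Function Theorem gives smooth functions
$y_i(t,\zeta)$ near the origin with
\[ y_i(t,0)=0\qquad\text{and}\qquad e^{t\zeta}=\prod_i\big(e^{tx_i},e^{y_i(t,\zeta)}\big). \]
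We apply this pointwise with $t=M^{-3}$ and $\zeta=M^3\log n$. It expresses $n$ as a
product of $l$ commutators whose entries are $O(M^{-3})$-close to $1$ in $C^m$. The
conjugates of these entries by $u$ are $O(M^{-1})$-close to $1$.

Choose an identity neighborhood $V\subset\widehat G$ such that all products of $l$
commutators of elements of $V$ lie in $U$. Its image in $G$ contains a $C^m$-ball around
$1$ for some $m$. The commutator of two lifts does not depend on the choice of the lifts.
So the product $\hat n$ of the lifted commutators has the required properties.
\end{proof}

\begin{thm}\label{thm:approx}
Suppose that $\dim X\le2$. Let $\pi$ and $\rho\neq0$ be unitary representations of
$\widehat G$ in which $Z$ acts by the same character. Then $\pi$ is a limit of the
representations $\rho\otimes\sigma$, where $\sigma$ runs through the lattice
representations of $G$.
\end{thm}

\begin{proof}
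Let $v\in\cH_\pi$ and $w\in\cH_\rho$ be unit vectors, let $\widehat Q\subset\widehat G$ be
compact with image $Q\subset G$, and let $\eta>0$. Let $U$ be the set of elements which
move both $v$ and $w$ by less than $\eta$. Take $m$ from Lemma~\ref{lem:lift}, and
$\Lambda,p,u,M$ from Theorem~\ref{thm:folner}, with $M$ so large that the lemma applies.
Define a representation $\Pi$ of $\widehat G$ on $L^2(K^\Lambda,\cH_\rho\otimes\cH_\pi)$
and a unit vector $\Psi$ by
\[ (\Pi(\hat g)\Phi)(gz)=(\rho(\hat g)\otimes1)\Phi(z),\qquad
\Psi(z)=\sqrt{p(z)}\;\rho(\hat u)w\otimes\pi(\hat u)^{-1}v , \]
where $\hat u$ is a lift of $u(z)$. The last tensor does not depend on the lift, and it is
a continuous function of $u(z)$. If $\hat u'$ denotes a lift of $u(gz)$, then
\[ \la\Pi(\hat g)\Psi,\Psi\ra=\int\sqrt{p(z)p(gz)}\;
\la\rho(\hat u'^{-1}\hat g\hat u)w,w\ra\,\la\pi(\hat u'\hat u^{-1})v,v\ra\,dz . \]
For $\hat g\in\widehat Q$, choose $\hat u'$ such that $\hat n=\hat u'^{-1}\hat g\hat u$ is
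the lift from Lemma~\ref{lem:lift}. The first scalar product is then $\eta$-close to $1$.
Since $\hat u'\hat u^{-1}=\hat g\,(\hat u\hat n\hat u^{-1})^{-1}$, the second is
$\eta$-close to $\la\pi(\hat g)v,v\ra$. Finally, $1-\eta\le\int\sqrt{p(z)p(gz)}\,dz\le1$. So
\[ |\la\Pi(\hat g)\Psi,\Psi\ra-\la\pi(\hat g)v,v\ra|\le3\eta
\qquad\text{for }\hat g\in\widehat Q . \]
Now $\Pi$ is the tensor product of $\rho$ with a multiple of the regular representation of
$K^\Lambda$. By the Peter--Weyl Theorem for $K^\Lambda$, the vector $\Psi$ is a norm limit
of unit vectors in subrepresentations of the form $\rho\otimes\sigma$.
\end{proof}

\begin{cor}\label{cor:PW}
If $\dim X\le2$, then every unitary representation $\pi$ of $G$ is a limit of lattice
representations. In particular, every compactly supported complex measure $\mu$ on $G$
satisfies $\|\pi(\mu)\|\le\sup_\sigma\|\sigma(\mu)\|$, where $\sigma$ runs through the
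finite tensor products of evaluation representations.
\end{cor}

\begin{proof}
Take $\widehat G=G$ and let $\rho$ be trivial. The second assertion follows from
$\|\pi(\mu)v\|^2=\int\la\pi(g)v,v\ra\,d(\mu^**\mu)(g)$.
\end{proof}

\begin{ex}
Let $K$ be simple, and let $\rho_k$ be the vacuum representation of level $k\in\N$ of the
centrally extended loop group of $K$ \cite{PS86}. Then every unitary representation of
level $k$, of positive energy or not, is a limit of tensor products of $\rho_k$ with
evaluation representations.
\end{ex}

\section{Large gauge transformations in lattice representations}\label{sec:3}

This section is independent of the previous two. Let $\Box_s=[-s,s]^3$, and let $\Gamma_s$
be the group of smooth maps $\R^3\to\SU_2(\C)$ which equal $1$ outside $\Box_s$. Such a map
has a degree in $\Z$. We use the operator norm on $M_2(\C)$, and a basis $e_1,e_2,e_3$ of
$\su_2(\C)$ satisfying the quaternion relations. Periodic functions have period $2\pi$ in
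each variable, $\tilde f$ is the periodization of a function $f$ supported in $\Box_3$, and
$|p|$ is the maximum norm of a frequency $p$.

\subsection{Approximation by short words}

For a smooth scalar or matrix valued function $f$ on $\R^k$ and $R>0$, we consider the
Gevrey norm
\[ [f]_R:=\sup_{\alpha\in\N_0^k}\frac{\|\partial^\alpha f\|_\infty}{R^{|\alpha|}\,\alpha!^2}. \]
We say that $f$ has \emph{scale} $R$ if $[f]_R\le1$. Leibniz' rule and the inequality
$\sum_j\binom nj^{-1}\le3$ give
\begin{equation}\label{eq:gevrey}
[ff']_{R+R'}\le[f]_R[f']_{R'}\qquad\text{and}\qquad[ff']_R\le3^k[f]_R[f']_R .
\end{equation}
Thus scales add under multiplication. If an $\su_2(\C)$-valued function $\xi$ has scale
$R$, then $[\exp\xi]_R\le C$ and $\|\exp\xi\|_\infty=1$, so that $\exp\xi$ has scale $CR$.
If $f$ is periodic, then $\lfloor\sqrt{|p|/R}\rfloor$ integrations by parts yield
\begin{equation}\label{eq:fourier}
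|\hat f(p)|\le C\,[f]_R\,e^{-\sqrt{|p|/R}} .
\end{equation}
Recall that the Gevrey class of order two contains cutoff functions, and is closed under
differentiation and composition. We fix a periodic function $\omega\colon\R\to\R$ in this
class with $\omega(s)=s$ for $|s|\le1$.

\begin{lem}\label{lem:words}
For every $k$ there is a constant $C$ with the following property. Let
$\zeta\colon\R^k\to\su_2(\C)$ be periodic of scale $R\ge1$, and let $J\in\N$. Then, on
$[-1,1]\times\R^k$, the map $\exp\big(y_0\,\zeta(y_1,\dots,y_k)\big)$ differs by at most
$CR^ke^{-J}$ from a product of at most $CR^{2k+2}J^{2k+5}$ maps of the form
$\exp(ty_je_a)$, where $|t|\le1$ and $0\le j\le k$.
\end{lem}

\begin{proof}
We may assume that $R$ exceeds a fixed $R_0$ with $[\omega]_{R_0}<\infty$, and we regard
$\omega$ as a function of $y_0$. We work in the Banach algebra of periodic matrix valued
functions of $y=(y_0,\dots,y_k)$ with the norm
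$\|f\|=\sum_p|\hat f(p)|\exp(\frac12\sqrt{|p|/R})$. By \eqref{eq:fourier},
$\|\omega\|\le C$ and $\|\zeta\|\le CR^k$. Write $\zeta=N\zeta_0$, where $N\le CR^k$ is an
integer and $\|\zeta_0\|$ is below a small constant.

Suppose that an $\su_2(\C)$-valued $\zeta_i$ with $\|\zeta_i\|\le3^{-i}\|\zeta_0\|$ has
been found. Let $\zeta_i^>$ be its part with frequencies $|p|>p_0:=4RJ^2$. Then
$\|\zeta_i^>\|_\infty\le e^{-J}\|\zeta_i\|$. Consider the $O(p_0^{k+1})$ functions
\[ h=\Ad\big(\exp(\tfrac12(p\cdot y)e_a)\big)e_b=\cos(p\cdot y)\,e_b+\sin(p\cdot y)\,e_ae_b,
\qquad a\ne b,\ |p|\le p_0 . \]
By combining $p$ with $-p$, we can write $\zeta_i-\zeta_i^>=\sum_ht_hh$ with real
coefficients and $\sum_h|t_h|\,\|h\|\le C\|\zeta_i\|$. In particular $|t_h|\le1$. We define
$\zeta_{i+1}$ by
\[ \exp(\omega\zeta_i)=\Big(\prod_h\exp(t_h\omega h)\Big)\exp(\omega\zeta_i^>)
\exp(\omega\zeta_{i+1}). \]
To see that this is possible, expand the logarithm of the last factor by the
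Baker--Campbell--Hausdorff formula. The linear terms cancel, and all other terms contain
the factor $\omega^2$. So we obtain an $\su_2(\C)$-valued solution with
$\|\zeta_{i+1}\|\le C\|\zeta_i\|^2\le\|\zeta_i\|/3$.

After $J$ steps, we discard $\exp(\omega\zeta_J)$ and all the factors
$\exp(\omega\zeta_i^>)$. The uniform error is at most $Ce^{-J}$. For $|y_0|\le1$, each
remaining factor is the conjugate of $\exp(t_hy_0e_b)$ by $\exp(\frac12(p\cdot y)e_a)$,
hence a word of length $O(p_0)$. It remains to take the $N$-th power.
\end{proof}

\subsection{Passing to a smaller cube}

Fix cutoff functions $\chi,\chi_1\colon\R^3\to[0,1]$ of finite scale, where $\chi$ equals
$1$ on $\Box_1$ and is supported in $\Box_2$, and $\chi_1$ equals $1$ on $\Box_2$ and is
supported in $\Box_3$. Put
\[ f_0:=\chi,\qquad f_j:=\chi_1x_j/3\quad(j=1,2,3). \]
We also fix an element $\gamma\in\Gamma_1$ of finite scale and degree $\pm1$. An example is
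$\gamma(x)=\exp\big(\vartheta(\|x\|)\sum_ax_ae_a/\|x\|\big)$, where the Gevrey function
$\vartheta$ equals $\pi$ near $0$ and vanishes on $[\frac12,\infty)$.

Let $\sigma$ be a lattice representation of $\Gamma_3$ and let $v$ be a vector of arbitrary
norm. For $g\in\Gamma_3$ and real functions $f$ supported in $\Box_3$, we put
\[ \ell(g):=\|\sigma(g)v-v\|,\qquad E(f):=\max_a\sup_{|t|\le1}\ell(\exp(tfe_a)). \]
Note that $\ell(gh)\le\ell(g)+\ell(h)$ and $\ell(g^{-1})=\ell(g)$.

\begin{defn}\label{def:small}
The pair $(\sigma,v)$ is \emph{$S$-small} if
\begin{itemize}
\item[(a)] $E(f_j)\le S^{-1/4}$ for $j=0,\dots,3$, and
\item[(b)] $\ell(g)\le(SR)^{-1}$ whenever $g\in\Gamma_3$ has scale $R\ge1$ and
$\|g-1\|_\infty\le\exp(-\log^3(SR))$.
\end{itemize}
\end{defn}

In this subsection, $(\sigma,v)$ is $S$-small and $S$ is large. We write $A\lesssim B$ for
$A\le C(\log S)^CB$. All constants, including the lower bound on $S$, are independent of
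$\sigma$ and $v$.

\begin{lem}\label{lem:calculus}
Let $k\le32$, let $F_0,\dots,F_k$ be smooth real functions supported in $\Box_3$ with
$|F_0|\le1$, and let $\zeta$ be as in Lemma~\ref{lem:words} with $R\le S$. Suppose that
$g:=\exp\big(F_0\,\zeta(F_1,\dots,F_k)\big)$ and all $\exp(tF_je_a)$, $|t|\le1$, have scale
$S$. Then
\[ \ell(g)\lesssim R^{2k+2}\max_jE(F_j)+S^{-1}. \]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:words} with $J=\lceil\log^4S\rceil$, and substitute $y_j=F_j$. This
gives a word $w$ of length $n\lesssim R^{2k+2}$ in the maps $\exp(tF_je_a)$, with
$\|w^{-1}g-1\|_\infty\le CS^ke^{-J}$. By \eqref{eq:gevrey}, $w^{-1}g$ has scale
$(n+1)S\le S^{2k+4}$. So (b) applies and gives $\ell(w^{-1}g)\le S^{-1}$.
\end{proof}

In particular, let $\zeta$ be periodic on $\R^3$ of scale $R\geq 1$, and let $N\in\N$ with
$NR\le\sqrt S$. Taking $F_0=\chi$ and $F_j=3Nf_j$ for $j=1,2,3$, we find
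\begin{equation}\label{eq:periodic}
\ell\big(\exp(\chi\,\zeta(N\,\cdot))\big)\lesssim R^8N\,S^{-1/4}.
\end{equation}
The important point is that the dependence on $N$ is linear.

We now put
\[ k=32,\qquad r=\lceil S^{1/2000}\rceil,\qquad Z=3r^k,\qquad
D=\{j\in\Z^3:|j|\le r/10\}. \]
For $c=(c_1,\dots,c_k)\in D^k$ let $x_c=2\pi\sum_lr^{-l}c_l$, and for a map $f$ on $\R^3$
let $f_c(x)=f(Z(x-x_c))$. The maps $y\mapsto(y+2\pi j)/r$, $j\in D$, send $\Box_2$ to
disjoint subsets of $\Box_1$. It follows that the \emph{cells} $x_c+Z^{-1}\Box_3$ are
disjoint and contained in $\Box_1$. There are at least $(r/10)^{96}$ of them. Given signs
$\eps_{l,j}=\pm1$ for $1\le l\le k$ and $j\in D$, we put $\eps_c=\prod_l\eps_{l,c_l}$.

\begin{lem}\label{lem:signs}
For $f\in\{f_0,\dots,f_3\}$ and every choice of signs,
$E\big(\sum_c\eps_cf_c\big)\lesssim r^{39}S^{-1/4}$.
\end{lem}

\begin{proof}
The functions $u_l(x):=\sum_{j\in D}\eps_{l,j}\chi(rx-2\pi j)$ are supported in $\Box_1$
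and have scale $Cr$. For every $\phi$ supported in $\Box_1$ we have $\chi\tilde\phi=\phi$,
and hence
\[ u_l(x)\,\tilde\phi(rx)=\sum_{j\in D}\eps_{l,j}\,\phi(rx-2\pi j). \]
This function is again supported in $\Box_1$, and its periodization is
$\tilde u_l(x)\tilde\phi(rx)$. Starting from $\phi(x)=f(3x)$, we apply this for
$l=k,\dots,1$ and obtain
\[ \sum_c\eps_cf_c=F_0F_1\cdots F_k,\qquad F_0(x)=\chi(x)\tilde\phi(r^kx),\quad
F_l(x)=\chi(x)\tilde u_l(r^{l-1}x). \]
All these functions have scale $Cr^k$. By \eqref{eq:periodic},
$E(F_l)\lesssim r^{k+7}S^{-1/4}$ for $0\le l\le k$. Now apply Lemma~\ref{lem:calculus} to
$\zeta=N_0^{-1}t\,\omega(y_1)\cdots\omega(y_k)e_a$, where $N_0\geq\|\omega\|_\infty^k$ is a
fixed integer, and take the $N_0$-th power.
\end{proof}

\begin{prop}\label{prop:step}
There are $c\in D^k$ and a vector $v'$ such that, with $\sigma'(g):=\sigma(g_c)$, the pair
$(\sigma',v')$ is $ZS$-small and
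\[ \|\sigma(\gamma)v-v\|\le\|\sigma'(\gamma)v'-v'\|+S^{-1/10}. \]
\end{prop}

\begin{proof}
Number the twelve functions $f_je_a$ as $\xi_1,\dots,\xi_{12}$, and consider the hermitian
operators $T_{s,c}:=-i\,d\sigma((\xi_s)_c)$. Operators belonging to different cells commute.

\emph{Step 1: Random signs.} Let the $\eps_{l,j}$ be independent and uniform, let
$\theta\in\R^{D^k}$, and put $Y=\sum_c\eps_c\theta_c$. Then $\bE Y^2=\|\theta\|^2$. As $Y$
is a multilinear polynomial of degree $k$ in independent signs, Bonami's Lemma
\cite[\S9.1]{OD14} gives $\bE Y^4\le9^k(\bE Y^2)^2$. By the Paley--Zygmund inequality,
$Y^2\ge\|\theta\|^2/2$ with probability at least $9^{-k}/4$. Since
$\min(1,Y^2)\le C\int_0^1|e^{itY}-1|^2dt$, it follows that
\[ 1-e^{-\|\theta\|^2}\le C\,\bE\int_0^1|e^{itY}-1|^2\,dt . \]
For fixed $s$, we apply this to the joint eigenvalues of $(T_{s,c})_c$. With
Lemma~\ref{lem:signs} we obtain
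\begin{equation}\label{eq:total}
\Big\la\Big(1-\exp\Big(-\sum_cT_{s,c}^2\Big)\Big)v,v\Big\ra\le\kappa^2
\qquad\text{for all }s,\text{ where }\kappa\lesssim r^{39}S^{-1/4}.
\end{equation}

\emph{Step 2: Choice of the cell.} Put $B_{s,c}=\exp(-T_{s,c}^2)$ and
$A_c=B_{12,c}\cdots B_{1,c}$. For a set $\mathcal I$ of cells, let
$A_{\mathcal I}=\prod_{c\in\mathcal I}A_c$. Then $A_{\mathcal I}=\bE U$ for the random unitary
\[ U=U_{12}\cdots U_1,\qquad U_s=\exp\Big(i\sum_{c\in\mathcal I}t_{s,c}T_{s,c}\Big), \]
where the $t_{s,c}$ are independent centered Gaussians of variance $2$. By
\eqref{eq:total}, $\bE\|U_sv-v\|^2\le2\kappa^2$. Hence
\begin{equation}\label{eq:variance}
\big(\|v\|^2-\|A_{\mathcal I}v\|^2\big)+\|A_{\mathcal I}v-v\|^2=\bE\|Uv-v\|^2\le288\kappa^2 .
\end{equation}
Order the cells, and put $v_c=\prod_{c'<c}A_{c'}v$. The sum
$\sum_c(\|v_c\|^2-\|A_cv_c\|^2)$ telescopes, so it is at most $288\kappa^2$. Thus there is
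a cell $c$ such that $v':=v_c$ satisfies
\[ \|v'\|^2-\|A_cv'\|^2\le\kappa_1^2,\qquad\text{where }
\kappa_1=Cr^{-48}\kappa\lesssim r^{-9}S^{-1/4}. \]
Moreover $\|v'-v\|\le17\kappa$ by \eqref{eq:variance}.

\emph{Step 3: The new pair is $ZS$-small.} Let $y_0=v'$ and $y_s=B_{s,c}y_{s-1}$. Then
$\la(1-B_{s,c}^2)y_{s-1},y_{s-1}\ra\le\kappa_1^2$. By the Spectral Theorem,
$\|y_s-y_{s-1}\|\le\kappa_1$ and $\|(e^{itT_{s,c}}-1)y_{s-1}\|\le C\kappa_1$ for $|t|\le1$.
Therefore
\[ \|(e^{itT_{s,c}}-1)v'\|\le C\kappa_1\le3^{-1/4}r^{-8}S^{-1/4}=(ZS)^{-1/4}, \]
which is (a). For $g\in\Gamma_3$, the vector $v'$ is the image of $v$ under a contraction
commuting with $\sigma(g_c)$. So $\|\sigma'(g)v'-v'\|\le\ell(g_c)$. If $g$ has scale $R$,
then $g_c$ has scale $ZR$, and (b) follows.

\emph{Step 4: Moving $\gamma$ into the cell.} For $0\le t\le1$, put $\lambda_t=1-t+t/Z$ and
$\gamma^t(x)=\gamma((x-tx_c)/\lambda_t)$. Since $\Box_1$ is convex, this is a path in
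$\Gamma_1$ from $\gamma$ to $\gamma_c$. It satisfies $[\gamma^t]_{CZ}\le1$ and
$[\partial_t\gamma^t]_{CZ}\le CZ$. Divide $[0,1]$ into $O(Z)$ equal intervals $[t,t']$, so
short that $[\gamma^{t'}(\gamma^t)^{-1}-1]_{CZ}$ is below a small constant. By
\eqref{eq:gevrey}, the logarithm $\xi$ of $\gamma^{t'}(\gamma^t)^{-1}$ then has scale $CZ$.
As $\xi=\chi\tilde\xi$, we can apply \eqref{eq:periodic} with $N=1$. Summing over the
intervals gives $\ell(\gamma_c\gamma^{-1})\lesssim Z^9S^{-1/4}$. Finally,
\[ \ell(\gamma)\le\ell(\gamma_c\gamma^{-1})+2\|v-v'\|+\|\sigma'(\gamma)v'-v'\| , \]
and the first two terms are $\lesssim r^{288}S^{-1/4}\lesssim S^{-0.106}$.
\end{proof}

\subsection{An estimate that is uniform in the lattice}

Put $w(p)=\exp(\log^2(3+|p|))$. For $f$ supported in $\Box_3$, let
$\|f\|_w=\sum_pw(p)|\hat f(p)|$, where $\hat f(p)$ are the Fourier coefficients of
$\tilde f$. This norm is submultiplicative, because $\log^2(3+t)$ is positive, increasing
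and concave for $t\ge0$.

\begin{prop}\label{prop:poincare}
There is a constant $C$ such that, for all lattice representations $\sigma$ of $\Gamma_3$
and all vectors $v$,
\[ \|\sigma(\gamma)v-v\|\le C\sup\{\|d\sigma(\xi)v\|:\xi\in\mathbf L(\Gamma_3),\
\|\xi\|_w\le1\}, \]
where $\mathbf L(\Gamma_3)$ is the Lie algebra of $\Gamma_3$.
\end{prop}

\begin{proof}
Fix a large $S$. By homogeneity, it suffices to bound the left hand side by a constant when
the supremum is at most $\min(1,S^{-1/4}/\max_j\|f_j\|_w)$. We claim that $(\sigma,v)$ is
then $S$-small. Condition (a) holds because $\ell(\exp\xi)\le\|d\sigma(\xi)v\|$. Let $g$ be
as in (b). The Fourier coefficients of $g-1$ are bounded both by $\|g-1\|_\infty$ and by
\eqref{eq:fourier}, hence by the geometric mean of these bounds. Thus
\[ \|g-1\|_w\le Ce^{-\frac12\log^3(SR)}\sum_pw(p)e^{-\frac12\sqrt{|p|/R}}
\le Ce^{-\frac12\log^3(SR)}R^3e^{2\log^2R}\le\frac1{2SR}. \]
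It follows that $\ell(g)\le\|\log g\|_w\le(SR)^{-1}$, which proves the claim.

Iterating Proposition~\ref{prop:step}, we obtain $S_n$-small pairs $(\sigma_n,v_n)$ with
$S_n\ge3^nS$ and
\[ \|\sigma(\gamma)v-v\|\le\|\sigma_n(\gamma)v_n-v_n\|+\sum_{i\ge0}(3^iS)^{-1/10}. \]
Each step discards some evaluation points, and multiplies the distances between the
remaining ones by at least $3$. So, for large $n$, $\sigma_n$ factors through evaluation at
a single point $x\in\Box_3$. If $x\notin\Box_1$, then $\gamma(x)=1$. Otherwise $f_0(x)=1$,
and Euler angles express $\gamma(x)$ as a product of twelve matrices $\exp(tf_0(x)e_a)$
with $|t|\le1$. In both cases $\|\sigma_n(\gamma)v_n-v_n\|\le12S^{-1/4}$.
\end{proof}

\begin{thm}\label{thm:gap}
There is a constant $C$ with the following property. For every $\eta>0$ there is a compact
set $Q\subset\Gamma_4$ of maps of degree zero such that
\[ \|\sigma(\gamma)v-v\|^2\le C\Big(\eta+\sup_{g\in Q}|1-\la\sigma(g)v,v\ra|\Big) \]
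for all lattice representations $\sigma$ of $\Gamma_4$ and all unit vectors $v$.
\end{thm}

\begin{proof}
Let $\chi_2$ be a smooth function which equals $1$ on $\Box_3$ and is supported in
$\Box_{3.1}$. Let $(\xi_j)$ be an enumeration of the functions
$w(p)^{-1}\chi_2(x)\cos(p\cdot x)e_a$ and $w(p)^{-1}\chi_2(x)\sin(p\cdot x)e_a$. Then
$\sum_j\|\xi_j\|_{C^s}<\infty$ for all $s$. Put $\Delta=-\sum_jd\sigma(\xi_j)^2$.

If $\xi\in\mathbf L(\Gamma_3)$ and $\|\xi\|_w\le1$, then
$\xi=\chi_2\tilde\xi=\sum_jt_j\xi_j$ with $\sum_j|t_j|\le C$. So
Proposition~\ref{prop:poincare} gives $\|\sigma(\gamma)v-v\|^2\le C\la\Delta v,v\ra$ for
all $v$. We use this for the spectral component of $v$ on which $\Delta\le1$, and the bound
$\|\sigma(\gamma)-1\|\le2$ for the other component. This yields
\begin{equation}\label{eq:heat}
\|\sigma(\gamma)v-v\|^2\le C\la(1-e^{-\Delta/2})v,v\ra .
\end{equation}

Let $\Xi_1,\Xi_2,\dots$ be independent copies of $\sum_j\pm\xi_j$, with independent uniform
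signs, and put $g_N=\prod_{i=1}^N\exp(N^{-1/2}\Xi_i)$. Then $g_N$ has degree zero, and
\[ \bE\,\sigma(g_N)=\big(1-\tfrac1{2N}\Delta+O(N^{-3/2})\big)^N\longrightarrow e^{-\Delta/2}. \]
On the Sobolev space $H^s(\Box_4,M_2(\C))$, multiplication by $\Xi_i$ is a uniformly
bounded random operator of mean zero. So multiplication by $\exp(N^{-1/2}\Xi_i)$ increases
the expected squared norm at most by a factor $1+O(1/N)$. Hence
$\bE\|g_N\|_{H^s}^2\le C_s$ for all $N$. Let $Q$ be the set of all $g\in\Gamma_4$ of degree
zero with $\|g\|^2_{H^s}\le2^sC_s/\eta$ for all integers $s\ge1$. This set is compact, it
does not depend on $\sigma$, and it contains $g_N$ with probability at least $1-\eta$.
Therefore
\[ \la(1-e^{-\Delta/2})v,v\ra\le2\eta+\sup_{g\in Q}|1-\la\sigma(g)v,v\ra| , \]
and the theorem follows from \eqref{eq:heat}.
\end{proof}

\begin{ex}
For $\theta\notin2\pi\Z$, the character $g\mapsto e^{i\theta\deg g}$ of
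$C^\infty(\mathbb S^3,\SU_2(\C))$ is not a limit of lattice representations. It is bounded,
however, and trivial on the identity component. In the next section we move the obstruction
into the identity component.
\end{ex}

\section{Gauge groups in dimension at least three}\label{sec:4}

\subsection{Wess--Zumino states}

Suppose that $d\ge3$. We fix a chart $\R^d\subset X$ with a trivialization of $P$, and a
non-trivial homomorphism $\iota\colon\SU_2(\C)\to K$. Let $B\subset\R^3\subset\R^d$ be the
closed $3$-ball of radius $8$, so that $\Box_4$ lies in its interior. Choose
$\beta\in C_c^\infty(\R^d)$ with $\beta|_B=1$, and a point $y_*\in\R^3\setminus\Box_4$. Put
$\psi(x)=y_*+\beta(x)\big((x_1,x_2,x_3)-y_*\big)$. Then
\[ j\colon\Gamma_4\to\Gau(P),\qquad j(g)=\iota\circ g\circ\psi\quad(\text{extended by }1) \]
is a continuous homomorphism with $j(g)|_B=\iota\circ g|_B$. Replacing $\beta$ by $t\beta$,
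$0\le t\le1$, we see that its image lies in $\Gau(P)_0$. Lattice representations pull back
along $j$ to lattice representations.

\begin{prop}\label{prop:theta}
For every $\theta\in\R$, there are an irreducible unitary representation $\pi_\theta$ of
$\Gau(P)$ and a unit vector $v$ with $\pi_\theta(j(g))v=e^{i\theta\deg g}v$ for all
$g\in\Gamma_4$.
\end{prop}

\begin{proof}
Fix an invariant scalar product on $\fk$. For $g\in\Gau(P)$, put $b_g=dg\,g^{-1}$ on $B$ and
$\WZ(g)=\frac16\int_B\la b_g\wedge[b_g\wedge b_g]\ra$. For $\fk$-valued $1$-forms, let
$(\alpha,\alpha')$ be the $L^2$-product of their pullbacks to the sphere $\partial B$, and
let $\varpi(\alpha,\alpha')=\int_{\partial B}\la\alpha\wedge\alpha'\ra$. We have
$b_{gh}=b_g+\Ad(g)b_h$. Together with the Maurer--Cartan equation and Stokes' Theorem, this
gives the Polyakov--Wiegmann identity
\[ \WZ(gh)=\WZ(g)+\WZ(h)-\varpi(b_g,\Ad(g)b_h). \]
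For $t>0$, the continuous function
$\phi_0(g):=\exp\big(it\WZ(g)-\frac t2(b_g,b_g)\big)$ therefore satisfies
\[ \phi_0(h^{-1}g)=\overline{\phi_0(h)}\,\phi_0(g)\,
\exp\big(t(b_h,b_g)+it\,\varpi(b_h,b_g)\big). \]
The kernel $(\cdot,\cdot)+i\varpi$ is a hermitian scalar product for the complex structure
given by the Hodge star of $\partial B$. So its exponential is a positive definite kernel,
and $\phi_0$ is positive definite.

For $g\in\Gamma_4$, the form $b_{j(g)}$ vanishes on $\partial B$. Moreover
$\WZ(j(g))=c\deg g$ with $c\ne0$, because the Cartan $3$-form of $K$ pulls back to a volume
form on $\SU_2(\C)$. Choose $t>0$ with $tc\in\theta+2\pi\Z$. Then $\phi_0$ belongs to the
cone $\mathcal P$ of continuous positive definite functions $\phi$ with
$\phi(j(g))=e^{i\theta\deg g}\phi(1)$. This cone is a face of the cone of all continuous
positive definite functions. It remains to find an extremal ray of $\mathcal P$, since the
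corresponding GNS representation has the required properties.

For $\phi\in\mathcal P$ with GNS representation $(\pi,v)$, and $\xi$ in the Lie algebra of
$\Gau(P)$, put
\[ N_\phi(\xi):=\sup_{s>0}s^{-1}\|\pi(\exp s\xi)v-v\|\in[0,\infty]. \]
Then $N_\phi(\xi)^2$ is the second moment of the measure with Fourier transform
$s\mapsto\phi(\exp s\xi)$. So it is additive in $\phi$. It is also lower semicontinuous
for pointwise convergence of $\phi$. By the Trotter formula, $N_\phi$ is subadditive in
$\xi$. Finally $N_{\phi_0}(\xi)^2=t(d\xi,d\xi)$, since $\WZ(\exp s\xi)=O(s^3)$.

Let $(\xi_i)$ be a sequence with dense span in the Lie algebra which is orthonormal in a
Sobolev space $H^l$. For large $l$ we have $\sum_i\|\xi_i\|_{C^1}^2<\infty$. So
$\mathcal E(\phi):=\phi(1)+\sum_iN_\phi(\xi_i)^2$ is finite at $\phi_0$. If
$\mathcal E(\phi)\le1$, then $\|\pi(\exp\xi)v-v\|\le\|\xi\|_{H^l}$, first on the span of
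the $\xi_i$ and then, by continuity, for all $\xi$. The convex set
$\{\phi\in\mathcal P:\mathcal E(\phi)\le1\}$ is therefore equicontinuous, and compact for
pointwise convergence. By the Krein--Milman Theorem it has a non-zero extreme point. Since
$\mathcal E$ is additive and positively homogeneous, this point spans an extremal ray of
$\mathcal P$.
\end{proof}

\subsection{The critical dimension}

We use the following result of Janssens and Neeb \cite[Thm.~4.11]{JN15}: every bounded
irreducible unitary representation of the Lie algebra of $\Gau(P)$ is a finite tensor
product of evaluation representations. Since $K$ is $1$-connected, it implies that every
bounded irreducible representation of $\Gau(P)_0$ is a lattice representation.

\begin{lem}\label{lem:bounded}
Every bounded unitary representation $\rho$ of $\Gau(P)_0$ is a limit of lattice
representations.
\end{lem}

\begin{proof}
Each state of the $C^*$-algebra generated by the image of $\rho$ is a weak-$*$ limit of
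convex combinations of pure states. For compact $Q$, the convergence is uniform on the norm
compact set $\rho(Q)$. The pure states give bounded irreducible representations of
$\Gau(P)_0$, hence lattice representations.
\end{proof}

\begin{thm}\label{thm:main}
Let $P\to X$ be a principal bundle over a closed connected manifold, with non-trivial
compact $1$-connected structure group. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\dim X\le2$.
\item[\rm(ii)] Every unitary representation of $\Gau(P)$ is a limit of lattice
representations.
\item[\rm(iii)] Every unitary representation of $\Gau(P)$ is a limit of finite-dimensional
unitary representations.
\item[\rm(iv)] Every irreducible unitary representation of $\Gau(P)$ is a limit of bounded
unitary representations.
\end{itemize}
\end{thm}

\begin{proof}
Corollary~\ref{cor:PW} shows that (i) implies (ii), and clearly (ii) $\Rightarrow$ (iii)
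$\Rightarrow$ (iv). Suppose that (iv) holds and $\dim X\ge3$. Take $\theta$ with
$e^{i\theta}=-1$ in Proposition~\ref{prop:theta}. By Lemma~\ref{lem:bounded}, the
restriction of $\pi_\theta$ to $\Gau(P)_0$ is a limit of lattice representations. Pulling
back along $j$, we find that the function $(-1)^{\deg g}$ on $\Gamma_4$ is a limit,
uniformly on compact sets, of states of lattice representations.

Let $\eta>0$, and let $Q$ be as in Theorem~\ref{thm:gap}. We obtain a lattice
representation $\sigma$ and a unit vector $v$ with $|1-\la\sigma(g)v,v\ra|\le\eta$ on $Q$
and $|1+\la\sigma(\gamma)v,v\ra|\le\eta$. Then
\[ 4-2\eta\le\|\sigma(\gamma)v-v\|^2\le2C\eta , \]
which is impossible for small $\eta$.
\end{proof}

\subsection{Further problems}

For $\dim X\ge3$, one would like to describe the representations which are limits of
lattice representations. Our obstruction comes from $\pi_3(K)$, and we do not know whether
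all obstructions have a topological origin.

For $\dim X\le2$, Theorem~\ref{thm:approx} determines the weak equivalence class of a
representation only after it has been tensored with all lattice representations. A
description of the individual weak equivalence classes would have to take into account at
least the support of a representation in $X$, and its dependence on jets along the support.

The simple connectedness of $K$ is used in an essential way in Lemma~\ref{lem:ext}. It is
natural to ask whether Corollary~\ref{cor:PW} holds for all bundles of compact Lie groups
over a surface.

\end{document}
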